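# Exact Droplet Exponents in a Short-Range Diluted Ising Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a frustrated, layered Ising antiferromagnet with periodic finite-range couplings and independent vacancies has Edwards–Anderson long-range order at positive temperature in every dimension $d\ge4$. Its stiffness, chaos and field exponents are exactly $y_T=(d-3)/2$, $\zeta=1$ and $y_H=3/2$. They satisfy both scaling relations of the droplet model.

---

The Edwards–Anderson (EA) model [1] is the usual starting point for short-range spin glasses (SGs), and the droplet theory [2,3] describes their ordered phase by a few exponents. A wall across a sample of side $L$ costs a free energy of order $L^{y_T}$. A random change of the couplings of rms size $\Delta$ rearranges the order beyond a length $\Delta^{-1/\zeta}$. A uniform field $H$ breaks it into domains of size $H^{-1/y_H}$. For walls of dimension $d_s$ the theory predicts
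$$\zeta=d_s/2-y_T,\qquad y_H=d/2-y_T .\tag{1}$$

Raposo and Coutinho-Filho [4] asked whether this picture holds when the only randomness is site dilution. From local mean-field iterations for $Fe_{0.25}Zn_{0.75}F_2$ they reported a SG phase, field-induced domains and $y_T=0.19\pm0.03$. This value cannot be regarded as established: their Eq. (4), as printed, reduces to $\langle S_iS_j\rangle=m_im_j$, so the connected correlation being fitted vanishes identically. Later work includes Monte Carlo studies of the compound [5] and the estimate $y_T\approx0.24$ for the three-dimensional EA model [6].

Rigorous results include the bound $y_T\le(d-1)/2$ (see [7]), chaos at zero temperature [8], and order on hierarchical lattices [9]. Order at $T>0$ in the EA model on $\mathbb Z^d$ is still open [10]. We know of no finite-range model with independent disorder on a Euclidean lattice for which a positive SG stiffness exponent has been determined rigorously.

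Here we give such a model and prove (1) for it. The geometry is that of White and Fisher [11], who argued heuristically that ordered slabs joined by random couplings have infinitely many states for $d>3$. In our model the random couplings come from vacancy moments, as the random fields do in [12]. If the layers were rigid, they would form a SG chain [3,13] with couplings of size $L^{(d-1)/2}$, which suggests the exponents. The layers are not rigid, and their fluctuations generate couplings of the same order in $L$ among any number of layers. Controlling these is the main task.

The result does not cover $d=3$ or the lattice of $FeF_2$, and it concerns weak dilution. Each layer also keeps its own Néel order, so only the stacking is glassy. White and Fisher distinguish slab models from true SGs on this ground.

***Formal procedure***: let $d\ge4$ and $m=d-1$. Let $L$ be a power of two and $V=L^m$. The sample consists of the cells $y\in\{1,\dots,L\}^m\times\{0,\dots,L\}$. The last coordinate labels *layers* and the others label *columns*. A cell has two sites, with spins $S=\pm1$ and independent occupations ${\cal E}$, equal to $1$ with probability $x$ and to $0$ otherwise. Its staggered and net moments are
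$$N_y={\cal E}_{y1}S_{y1}-{\cal E}_{y2}S_{y2},\qquad M_y={\cal E}_{y1}S_{y1}+{\cal E}_{y2}S_{y2}.$$
The Hamiltonian is
$${\cal H}=-J\sum_{\langle yy'\rangle\ {\rm in\ a\ layer}}N_yN_{y'}+j\sum_{\langle yy'\rangle\ {\rm vertical}}M_yM_{y'}-H\sum_yM_y .\tag{2}$$
The exchange $j>0$ is frustrated, since it couples a spin equally to two spins that $J>0$ makes antiparallel.

Boundaries are free. We also allow *rigid faces*, where layers $0$ and $L$ are each restricted to the two Néel states. In that case $\Delta F$ is the zero-field free-energy difference between antiparallel and parallel faces.

The *orientation* of a layer is the sign of $\sum N_y$ over it. To compare a zero-field sample with a perturbed one, draw an equilibrium configuration from each, independently. There is a *wall* between two adjacent layers if their relative orientation differs in the two configurations.

Thermal and disorder averages are $\langle\cdot\rangle$ and $\mathbb E$, and $\mathbb P$ is the joint law. We write "w.h.p." for probability tending to one as $L\to\infty$.

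**Theorem.** *For each $d\ge4$ there is $x_0<1$, and for each $x\in(x_0,1)$ there is $T_0>0$, such that the following hold for $0<j\le T\le T_0J$ and every small $\varepsilon>0$.*

*(a) Order. At $H=0$ and for large $L$, all sites $u,u'$ satisfy $\mathbb E\,{\cal E}_u{\cal E}_{u'}\langle S_uS_{u'}\rangle^2\ge\frac12$. Also $\mathbb E\,{\cal E}_u{\cal E}_{u'}\langle S_uS_{u'}\rangle=0$ unless $u,u'$ share a layer or a column.*

*(b) Stiffness. W.h.p., $L^{(d-3)/2-\varepsilon}\le|\Delta F|/j\le L^{(d-3)/2+\varepsilon}$.*

*(c) Chaos. Exchange the two occupations of each cell independently with probability $\delta\le\frac12$. If $\delta\le L^{-2-\varepsilon}$, w.h.p. there is no wall. If $\delta\ge L^{-2+\varepsilon}$, w.h.p. every run of $\delta^{-1/2}L^{\varepsilon/4}$ consecutive layers contains a wall.*

*(d) Field. Apply a field $H=hT$ with $|h|\le1$. If $|h|\le L^{-3/2-\varepsilon}$, w.h.p. there is no wall. If $|h|\ge L^{-3/2+\varepsilon}$, w.h.p. every run of $|h|^{-2/3}L^{\varepsilon/2}$ consecutive layers contains a wall.*

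By (a), the mean squared magnetization per site is $O(1/L)$ at every wave vector. The perturbation in (c) has rms size of order $\sqrt\delta$, so $\zeta=1$. The walls are flat, so $d_s=d-1$, and both relations (1) hold.

*Variables.* Put $v=1-x$, $K=J/T$, $\gamma=j/T$ and
$$\Upsilon=\gamma v\sqrt V,\qquad\text{so that}\qquad \Upsilon/L=\gamma vL^{(d-3)/2}.$$
Constants $C,c>0$ depend only on $d$ and may change from line to line. We take $v$ small, then $K$ large, then $L$ large.

Generate the occupations from independent variables $e_{y1},e_{y2}$ with the law of ${\cal E}$, exchanging the two when an independent fair sign $\xi_y$ is negative. Set $\tau=S$ on the first site and $\tau=-S$ on the second, and relabel the $\tau$'s with the same exchange. Then
$$N_y=e_{y1}\tau_{y1}+e_{y2}\tau_{y2},\qquad M_y=\xi_y\mu_y,\qquad \mu_y=e_{y1}\tau_{y1}-e_{y2}\tau_{y2}.$$
At $h=0$ the signs enter only through $\eta_b=\xi_y\xi_{y'}$ on vertical bonds $b=yy'$. These are independent fair signs. *Link* $n$ is the set of $V$ bonds between layers $n-1$ and $n$.

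*Contours.* Within a layer, join each site to both sites of every neighboring cell. An edge is *broken* if $\tau$ differs at its ends, and *real* if both ends are occupied. Vacant sites carry dummy spins. Two edges are adjacent if they have ends in cells at $\ell^\infty$ distance at most one. A *contour* $\Gamma$ is a connected component of broken edges.

The cycles of this graph are generated by 4-cycles whose edges are mutually adjacent. Hence every contour is the edge boundary of a set of sites. Let $A(\Gamma)$ be the smaller side, with a fixed rule for ties. The formula
$$\tau_u=s_n(-1)^{\#\{\Gamma:\,u\in A(\Gamma)\}}$$
identifies a configuration of layer $n$ with a sign $s_n$ and a family of non-adjacent contours. Rigid faces have no contours. An occupied site is *reversed* if $\tau_u\ne s_n$. We call $s=(s_n)$ the *pattern* and put $t_n=s_{n-1}s_n$.

The *support* of $\Gamma$ is the set of cells meeting $A(\Gamma)$ or $\Gamma$. It has diameter at most $C|\Gamma|$, and the isoperimetric inequality in a box gives $|A(\Gamma)|\le C|\Gamma|^{m/(m-1)}$. At most $e^{C\nu}$ contours of size $\nu$ have a given cell in their support.

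An *ensemble* is the Gibbs measure with any $|h|\le1$ and any link strengths in $[0,\gamma]$, restricted to a nonrandom set of patterns. This includes isolated sub-stacks.

*Standard tools* [14]. For a function $g$ of independent fair signs, $D_ig$ is its value with sign $i$ set to $+$ minus its value with that sign set to $-$.

- McDiarmid: if $|D_ig|\le c_i$, then $\mathbb P(g-\mathbb Eg>w)\le\exp(-2w^2/\sum c_i^2)$.
- Efron–Stein and Burkholder: $\|g-\mathbb Eg\|_p\le C_p(\sum_i\|D_ig\|_p^2)^{1/2}$ for $p\ge2$.
- Harper: if a subset of $\{\pm1\}^V$ has measure at least $\frac12$, its Hamming $r$-neighborhood has measure at least $\frac12+cr/\sqrt V$, for $2\le r\le\sqrt V$.
- Local lemma: if $\mathbb P(B_i)\le a_i\prod_{k\sim i}(1-a_k)$ in a dependency graph, then no $B_i$ occurs with probability at least $\prod(1-a_i)$.

***Estimates and analysis***: we first show that the layers are ordered. The first proof adapts the sign-flip Peierls argument of Ding and Zhuang and the coarse graining of Fisher, Fröhlich and Spencer [15].

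**Lemma 1.** *Fix cells $y_1,\dots,y_q$ and sizes $\nu_1,\dots,\nu_q$. In any ensemble, the probability that there are distinct contours of these sizes, with $y_i$ in the support of the $i$th, is at most $\prod_iv^{c\nu_i^{1/8}}$.*

*Proof.* Suppose first that all sizes lie in $(\nu/2,\nu]$. There are at most $e^{Cq\nu}$ candidate families, and each site has at most $4m$ edges. So, outside an event of probability $v^{cq\nu}$, at least half the edges of every candidate are real.

For a contour with interior $A$, let $A_l$ be the union of the dyadic cubes of side $2^l$ in which $A$ holds more than half the sites. For a family, let $U_l$ be the symmetric difference of its $q$ sets $A_l$. Erase the family and reverse $\xi$ on $U_0$. This preserves $s$ and changes $M_y$ only in cells meeting the contours. The family therefore has thermal probability at most
$$\exp[-Kq\nu/2+Cq\nu+X(U_0)],\tag{3}$$
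where $X(U)$ is the change of $\log Z$ when $\xi$ is reversed on $U$. Reversal preserves the law of $\xi$. McDiarmid's inequality, applied to the signs in $U\triangle U'$, gives
$$\mathbb P(X(U)-X(U')>w)\le \exp(-cw^2/|U\triangle U'|).$$

We need three facts about $A_l$.

1. In a cube of side $2^l\ge2$, the minority side has at most $C2^l$ sites per contour edge in the cube. Hence $|A_l\triangle A_{l+1}|\le C2^l\nu$.
2. By isoperimetry, $A_l$ is empty unless $4^l\le C\nu$.
3. For these $l$, the set $A_l$ takes at most $\exp[C(l+1)\nu/4^l]$ values.

For the third fact, each boundary face of $A_l$ requires $c2^{l(m-1)}\ge c4^l$ contour edges in its two cubes, so there are at most $C\nu/4^l$ faces. The contour is covered by a connected set of $C\nu/4^l$ cubes of side $4^l$, which can be chosen in $\exp(C\nu/4^l)$ ways. The faces are then chosen among $C2^{lm}\nu/4^l$ candidates, and they determine $A_l$ up to complement.

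Take $w=cKq\nu2^{-l/4}$ for the increment $X(U_l)-X(U_{l+1})$. The probability that some increment exceeds its threshold is at most
$$\sum_{4^l\le C\nu}\exp\!\big[Cq\nu(l+1)4^{-l}-cK^2q\nu2^{-3l/2}\big]\le\exp(-cK^2q\nu^{1/4}).$$
Otherwise $X(U_0)\le Kq\nu/8$ for every family. Summing (3), the total probability is at most $v^{cq\nu^{1/4}}$ once $K$ is large.

For general sizes, group the contours into classes $\nu=2^k$, with probabilities $P_k$. The joint probability is at most $\min P_k\le\prod P_k^{w_k}$ for weights $w_k=c2^{-k/8}$ of sum at most one. ∎

**Lemma 2.** *In any ensemble, a given site is reversed with probability at most $v^c$. Except with probability $\exp(-L^c)$, no layer has more than $v^{10}V$ reversed sites.*

*Proof.* A reversed site $u$ lies in some $A(\Gamma)$, so the first claim follows from Lemma 1. Choose $\nu_0$, depending only on $d$, such that the bound of Lemma 1 summed over $\nu>\nu_0$ is at most $v^{12}$. There are three cases.

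(i) $|\Gamma|\le\nu_0$ and $\Gamma$ has no real edge. Unless $u$ is near the lateral boundary, $4m\ge12$ disjoint rays from $u$ leave $A(\Gamma)$. Each contains a vacancy within distance $C$ of $u$. Having these vacancies is a finite-range event of probability at most $Cv^{12}$. So fewer than $v^{10}V/3$ sites of a layer are of this type, except with probability exponentially small in $V$.

(ii) $|\Gamma|\le\nu_0$ and $\Gamma$ has a real edge. Erasing such contours shows that $q$ given sites lie in distinct ones with probability at most $(Ce^{-2K})^q\le v^{12q}$.

(iii) $|\Gamma|>\nu_0$. Lemma 1 gives the same bound $v^{12q}$.

Except with probability $\exp(-L^c)$, all supports have diameter below $\sqrt L$. Split the layer into sublattices of spacing $\lceil\sqrt L\rceil$, whose sites then lie in distinct contours. In a sublattice of $M$ sites, $q=\lceil v^{10}M/7\rceil$ are of type (ii) with probability at most $\binom Mqv^{12q}\le2^{-q}$. The same holds for type (iii). Adding the three counts proves the lemma. ∎

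In particular, w.h.p. every layer has orientation $s_n$. The next proof is a disagreement argument in the style of [16].

**Lemma 3.** *Fix one pattern $s$. Let $O,O'$ be bounded by one and depend on the cells within distance one of $y,y'$ respectively. Changing the strength of a link at vertical distance $r$ from $y$ changes $\langle O\rangle$ by at most $v^{cr-C}$ in $L^1$. Also $\mathbb E|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C\exp(-c|y-y'|^{1/8})$.*

*Proof.* Take one replica from each of the two measures being compared, or two from the same measure for the covariance. Two contours, from either replica, *touch* if their supports are at $\ell^\infty$ distance at most one. Let ${\cal C}$ be the union of the touching clusters that meet the cells of $O$.

Suppose that ${\cal C}$ does not reach the modified link, or the cells of $O'$. Exchange the contours of ${\cal C}$ between the replicas. A term of (2) that meets ${\cal C}$ meets no other support, so its two values are exchanged. All other terms are unchanged. This involution preserves the product weight, exchanges the values of $O$, and preserves those of $O'$. Both quantities are therefore bounded by twice the probability that a chain of touching contours reaches the target.

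Specify a chain by its replica labels, sizes $\nu_i$ and anchor cells. Each anchor has at most $(C\nu_i)^d$ positions given the previous one. Apply Lemma 1 to each replica and take the geometric mean. Each contour then contributes a factor $(C\nu_i)^dv^{c\nu_i^{1/8}}$, whose sum over $\nu_i$ is at most $v^c$. Crossing $r$ layers takes at least $r-C$ contours. Reaching a distant $y'$ requires $\sum\nu_i^{1/8}\ge(c|y-y'|)^{1/8}$. Summing over chains gives both bounds. ∎

*The effective chain.* For an interval of layers $I=[a,a']$ with $|I|=a'-a$ links, let $f_I(s)$ be the log partition function of the isolated sub-stack with pattern $s$. Put $f_\emptyset=0$ and
$$\Phi_I=f_{[a,a']}-f_{[a+1,a']}-f_{[a,a'-1]}+f_{[a+1,a'-1]},\qquad W_I=\max_s\Phi_I-\min_s\Phi_I .$$
Then $f:=f_{[0,L]}=\sum_I\Phi_I$, and likewise for every sub-stack.

For $r=|I|\ge2$, switch on the first link of $I$ continuously, with and without the last layer. Lemma 3 gives $\mathbb E|\Phi_I(s)|\le CVv^{cr-C}$. There are $2^{r+1}$ patterns on $I$. Hence, with $R=\lceil C\log L\rceil$, w.h.p.
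$$\sum_{|I|>R}W_I\le1 .\tag{4}$$

Similarly, w.h.p. and simultaneously for all sub-stacks, all fixed patterns and all layers $n$,
$$\langle\text{number of reversed sites in layer }n\rangle\le3v^{10}V.\tag{5}$$
Indeed, only polynomially many sub-stacks and patterns lie within distance $R$ of $n$, and Lemma 2 covers these. Add the other layers in order of distance. By Lemma 3, a layer at distance $r$ changes the average by an amount whose maximum over all choices has mean at most $CVr4^rv^{cr-C}$. The sum over $r>R$ is negligible.

Now set $h=0$, so that $\Phi_I$ depends on the pattern only through the $t_n$ in $I$. Fix a small absolute constant $\lambda$, chosen before $v$. For a bond $b=yy'$,
$$D_bf_I=-\eta_b\log\langle\exp(2\gamma\eta_b\mu_y\mu_{y'})\rangle .$$
Let $p_b$ be the thermal probability that a site of $y$ or $y'$ is reversed. Then $D_bf_I$ is within $C\gamma p_b$ of the value computed with neither cell containing a reversed site.

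For $r\ge2$, pair the four terms of $\Phi_I$ by removing the end layer farther from $b$. The unreversed values cancel, so Lemmas 2 and 3 give
$$\sum_b\mathbb E(D_b\Phi_I)^2\le C\gamma^2rV\min(v^{10},v^{cr-C}).$$
Reversing $s_n$ is equivalent to reversing $\xi$ in layer $n$, so $\mathbb E[\Phi_I(s)\mid e]$ does not depend on $s$. Apply Efron–Stein and sum over patterns. For small $v$,
$$\mathbb EW_I^2\le\lambda^{3r}\Upsilon^2\qquad(r\ge2).\tag{6}$$

For the single link $n$ we have $\Phi_I={\rm const}+k_nt_n$. Let $B_n$ be its bonds between two half-filled cells. Except with exponentially small probability, $|B_n|\ge3v^2V$. Without reversed sites, a bond of $B_n$ contributes $\gamma\hat\eta_bt_n$, where $\hat\eta_b=-\eta_b(e_{y1}-e_{y2})(e_{y'1}-e_{y'2})$, and other bonds contribute nothing. Since $k_n$ is odd in the signs of the link, Efron–Stein gives
$$\mathbb E\Big(k_n-\gamma\sum_{b\in B_n}\hat\eta_b\Big)^2\le C\gamma^2v^{10}V.\tag{7}$$

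*The ordered phase.* We need a bound of Littlewood–Offord type for nonlinear functions.

**Lemma 4.** *Let $g$ be a function of $M$ fair signs with $|D_ig|\le\kappa$. Let ${\cal A}$ be the event $\sum_i(\kappa-D_ig)\le\kappa M/10$. For $w\ge\kappa$,*
$$\mathbb P(|g|\le w)\le \frac{Cw}{\kappa\sqrt M}+C\,\mathbb P({\cal A}^c).$$

*Proof.* Let $\psi(z)=\exp(-|z|/w)$ and $\phi(z)=\int_0^z\psi$. Then $D_i\phi(g)=\psi_iD_ig$, where $\psi_i\le1$ and $\psi_i/\psi(g)\in[1/{\rm e},{\rm e}]$. So $\sum_iD_i\phi(g)$ is at least $(1/{\rm e}-{\rm e}/10)\kappa M\psi(g)$ on ${\cal A}$, and at least $-\kappa M$ everywhere. Its mean is twice the mean of $\phi(g)$ times the sum of the signs, which is at most $2w\sqrt M$. Compare the two bounds. ∎

Let $Y_n$ be the thermal log-odds of $t_n=+1$ in a given sub-stack. As a function of the signs $\hat\eta_b$, it satisfies $|D_bY_n|\le4\gamma$ and $4\gamma-D_bY_n\le C\gamma(p_b^++p_b^-)$. Here the superscripts refer to the ensembles $t_n=\pm1$. Lemmas 2 and 4 give
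$$\mathbb P(|Y_n|\le w)\le Cw/\Upsilon+\exp(-L^c)\qquad(w\ge4\gamma).\tag{8}$$

Apply (8) to the whole sample, with Markov's inequality for each dyadic $q$. W.h.p., for every $q\ge1$, fewer than $q$ links have $|Y_n|<q\Upsilon L^{-1-\varepsilon/2}$. Let $t^*$ maximize $f$. It follows that $t_n^*={\rm sign}\,Y_n$ and that, for every fixed $\varepsilon$, w.h.p.
$$\langle1_{t\ne t^*}\rangle\le\exp(-\Upsilon L^{-1-\varepsilon}),\qquad f(t^*)-f(t)\ge q\Upsilon L^{-1-\varepsilon}\tag{9}$$
whenever $t$ differs from $t^*$ on $q$ links. The second bound holds because one of those links has large $|Y_n|$.

The lower bound in (b) follows, since the relative sign of rigid faces is $\prod t_n$. By (9) and Lemma 2, the squared correlation in (a) has mean at least $x^2-Cv^c-o(1)\ge\frac12$.

The vanishing of the mean comes from two symmetries of the joint law. Exchanging the two sites of every cell in one layer reverses $N$ there and preserves $M$. Exchanging them in one column, and also reversing their spins, reverses $M$ there and preserves $N$. This proves (a).

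The upper bound in (b) requires cheap excitations of $t^*$, which depends on the whole sample.

**Lemma 5.** *Let $L^{2\varepsilon}\le\Lambda\le L$. W.h.p., every run of $\Lambda$ links contains a set of odd cardinality and diameter $O(\log^2L)$ whose reversal lowers $f(t^*)$ by at most $\Upsilon L^\varepsilon/\Lambda$.*

*Proof.* We work on the events (4) and (9).

*Pinned links.* Call $I$ *bad* if $2\le|I|\le R$ and $W_I>\lambda^{|I|}\Upsilon$, or if $I$ is a single link with $|k_n|\le2\lambda^2\Upsilon$. By (6), (7) and the central limit theorem, $I$ is bad with probability at most $\lambda^{|I|}$. A link is *pinned* if it lies in no bad interval. Then $2|k_n|$ exceeds the sum of $W_I$ over all longer intervals containing it. So every maximizer, in any sub-stack containing it, has $t_n={\rm sign}\,k_n$.

Intervals with no common layer are independent. The local lemma with weights $(2\lambda)^{|I|}$ shows that $k$ consecutive links are all pinned with probability at least $e^{-C\lambda k}$.

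*Screens.* Put $\ell=R^2$. A sub-stack $Q$ of $5\ell$ links is a *screen* if two conditions hold:

1. Its second and fourth fifths each contain a stretch of $\lceil\log\ell\rceil$ pinned links.
2. All its log-odds satisfy $|Y_n|\ge\Upsilon/\ell^2$.

This event depends only on the disorder in $Q$, and its probability tends to one. For the first condition, each fifth allows $\sqrt\ell/4$ independent trials, each succeeding with probability at least $\ell^{-1/4}$. For the second, use (8).

Let $t^Q$ maximize $f_Q$. We claim that $t^*=t^Q$ on the middle fifth of a screen. The two agree on both pinned stretches. Exchange their portions between the stretches. The resulting changes of $f$ and $f_Q$ cancel, except for intervals that contain a whole stretch. These contribute at most
$$4\sum_{r\ge\log\ell}r\lambda^r\Upsilon+2\le\Upsilon/\ell^3 .$$
Since $f$ cannot increase, $f_Q$ drops by at most this much. By the second condition, any change of $t^Q$ costs at least $\Upsilon/\ell^2-\log2$. The claim follows.

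*Blocks.* A *block* consists of a sub-stack $Q_1$ of $5\ell$ links, three links $n-1,n,n+1$, and a second such sub-stack $Q_2$. Let $P$ consist of the two middle fifths and everything between them. The *inner problem* is to maximize $f_P$ with $t^{Q_1},t^{Q_2}$ imposed on the middle fifths.

Suppose that both $Q_i$ are screens. By (4), $f-f_P$ varies by at most one as the free links vary. By (9), $t^*$ therefore solves the inner problem.

Let $\Delta$ be the difference between the inner maxima for the two values of the product of the free $t$'s. Condition on $e$ and on the signs $\eta$ outside link $n$. Reversing all signs of link $n$ is equivalent to reversing $t_n$, so $\Delta$ is odd in them. One sign changes $\Delta$ by at most $16\gamma$. Harper's inequality, applied to $\{\Delta\le0\}$ and $\{\Delta\ge0\}$, gives
$$\mathbb P(\text{both }Q_i\text{ are screens and }|\Delta|\le w)\ge \frac{cw}{\gamma\sqrt V}\qquad(32\gamma\le w\le\gamma\sqrt V).$$
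On this event, $t^*$ has an odd modification inside the block costing at most $w+1$.

Take $w=\Upsilon L^\varepsilon/(2\Lambda)$. A run holds $\Lambda L^{-o(1)}$ independent blocks, and all fail with probability at most $\exp(-L^{\varepsilon/2})$. A union bound over runs finishes the proof. ∎

With $\Lambda=L$, the disfavored relative sign of the faces has thermal probability at least $\frac12\exp(-\Upsilon L^{-1+\varepsilon})$. This completes (b).

*Chaos.* The perturbation in (c) reverses each $\xi_y$ with probability $\delta$. Primes denote the perturbed sample.

Let $\delta\le L^{-2-\varepsilon}$. W.h.p., each interval with $|I|\le R$ contains at most $L^{o(1)}(\delta V+1)$ changed cells. Given these cells, $f'_I(s)-f_I(s)$ has mean zero. McDiarmid's inequality bounds it by $L^{o(1)}(\sqrt{\delta V}+1)$ for all such $I$ and $s$ at once.

Together with (4), this shows that changing $q$ links changes $f'-f$ by at most $qL^{o(1)}(\sqrt{\delta V}+1)$. That is much less than the cost $q\Upsilon L^{-1-\varepsilon/4}$ given by (9). So both samples have the same maximizer, and by (9) w.h.p. there is no wall.

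Now let $\delta\ge L^{-2+\varepsilon}$. In a block, let $g,g'$ be the values of $t_n$ in the solutions of the two inner problems. Let ${\cal O}$ be the event that both $Q_i$ are screens in both samples. It does not involve layers $n-1$ and $n$. Put $z=|B_n|^{-1/2}\sum_{B_n}\hat\eta_b$.

Averaging over the perturbation in those two layers replaces $z'$ by $(1-2\delta)^2z$. By the symmetry between the samples,
$$\mathbb E[1_{\cal O}(g-g')(z-z')]=8\delta(1-\delta)\,\mathbb E[1_{\cal O}\,gz].$$
With probability at least $1-C\lambda$, link $n$ is pinned and $g={\rm sign}\,k_n$. Since $\mathbb E|z|\to\sqrt{2/\pi}$, Eq. (7) gives $\mathbb E[1_{\cal O}gz]\ge\frac12$.

As $\delta V\ge L$, Bernstein's inequality gives $|z-z'|\le\sqrt\delta\log L$ except with superpolynomially small probability. Therefore
$$\mathbb P({\cal O},\ g\ne g')\ge\frac{\sqrt\delta}{2\log L}.$$
On this event the two global maximizers differ at link $n$. A run of $\delta^{-1/2}L^{\varepsilon/4}$ layers holds $\delta^{-1/2}L^{\varepsilon/4-o(1)}$ independent blocks. So w.h.p. every run contains a wall, which proves (c).

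*Field-induced domains.* Superscripts now indicate the field. Let $s^*$ be the pattern with links $t^*$ and $s_0^*=+1$. For an interval $D$, put
$$X_D=f_D^h(s^*)-f_D^h(-s^*).$$

A *string* is a maximal run of nonempty cells in a column. W.h.p. all strings have length at most $\log^2L$. Reversing $\xi$ on a string leaves the zero-field weight unchanged. We may thus write $\xi=\tilde\xi\rho$, with one independent fair sign $\rho$ per string, and condition on $(e,\tilde\xi)$. This fixes $f^0$ and $s^*$. Each $X_D$ is odd in $\rho$, hence conditionally symmetric.

**Lemma 6.** *For every $\varepsilon>0$ the following hold w.h.p. First, $|X_D|\le|h|\sqrt{V(|D|+1)}\,L^\varepsilon$ for all $D$. Second, let $\omega$ be any sign sequence with $q$ sign changes, and let $D$ range over its maximal intervals of negative sign. Then*
$$f^h(\omega s^*)-f^h(s^*)=f^0(\omega s^*)-f^0(s^*)-\sum_DX_D+O\big(q|h|\sqrt VL^\varepsilon+1\big).\tag{10}$$
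*The same holds with $s^*$ replaced by $-s^*$ and $X_D$ by $-X_D$.*

*Proof.* One sign $\rho$ changes $X_D$ by at most $8|h|$ times the length of its string within $D$. The first claim follows from McDiarmid's inequality.

For the second, let $G_I=f_I^h-f_I^0$ with $|I|\le R$. Reversing one $\xi_y$ changes $f_I^h(s)$ by $\log\langle O\rangle$, with $O$ local and $e^{-C}\le O\le e^C$. The $h$-derivative of this change is bounded by $C$ plus $C$ times the sum over $y'$ of the absolute covariances of $O$ and $M_{y'}$. By Lemma 3 it has bounded moments of every order. Hence $\|D_yG_I\|_p\le C_p|h|$.

The mean $\mathbb E[G_I(s)\mid e]$ does not depend on $s$, and there are polynomially many pairs $(I,s)$. Burkholder's inequality with large $p$ shows that w.h.p. every $G_I$ oscillates over $s$ by at most $|h|\sqrt VL^{\varepsilon/2}$.

Expand $f^h-f^0=\sum_I(\Phi_I^h-\Phi_I^0)$. Intervals inside a negative domain $D$ sum to $-X_D$. Intervals inside a positive domain contribute nothing. At most $qR^2$ intervals with $|I|\le R$ contain a sign change, and (4) controls the longer ones. ∎

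Let $|h|\le L^{-3/2-\varepsilon}$, and use (9) and Lemma 6 with $\varepsilon/4$. For $q\ge1$, the field terms in (10) are $O(q\sqrt VL^{-1-3\varepsilon/4})$. The zero-field cost is at least $q\Upsilon L^{-1-\varepsilon/4}$. Each of the $2\binom Lq$ patterns with $q$ walls thus has thermal probability at most $\exp(-qL^c)$. Summing over $q$ proves the first half of (d).

Now let $|h|\ge L^{-3/2+\varepsilon}$, and put
$$\Lambda=\lceil|h|^{-2/3}L^{\varepsilon/4}\rceil,\qquad w_0=|h|\sqrt{V\Lambda}/\log L .$$
Use Lemmas 5 and 6 with $\varepsilon/20$. Divide a run of $|h|^{-2/3}L^{\varepsilon/2}$ layers into pieces of length $\Lambda$, and discard the two end pieces. In every second piece choose an odd set from Lemma 5, using only the zero-field weight. Group these sets in consecutive pairs.

Reversing pair $i$ multiplies $s^*$ by a sequence $\omega_i$. This sequence equals $-1$ on one domain $D_i$ of at least $\Lambda$ layers, and its other negative domains have length $O(\log^2L)$. There are at least $cL^{\varepsilon/4}$ pairs, and no string meets two of the $D_i$.

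The zero-field cost of a pair is at most $2\Upsilon L^{\varepsilon/20}/\Lambda+1$. This is $o(w_0)$ because $|h|\Lambda^{3/2}\ge L^{3\varepsilon/8}$. The short domains and the error in (10) also contribute $o(w_0)$, since $\Lambda\ge L^{\varepsilon/4}$. Hence
$$f^h(\pm\omega_is^*)-f^h(\pm s^*)=\mp X_{D_i}+o(w_0).\tag{11}$$

To bound $|X_{D_i}|$ from below, use the strings that consist of one half-filled cell. W.h.p. each layer has at least $v^5V$ of them. Orient their signs so that $+$ favors $s^*$. Each discrete derivative of $X_{D_i}$ is then at most $4|h|$ in modulus. It falls short of $4|h|$ by at most $C|h|$ times the sum of the reversal probabilities of that site under $s^*$ and $-s^*$.

Since $v^{10}\ll v^5$, the uniform bound (5) implies the event ${\cal A}$ of Lemma 4. Thus, w.h.p. over the conditioning, $|X_{D_i}|\le w_0$ has conditional probability $o(1)$, uniformly in $i$.

The $X_{D_i}$ of one run are conditionally independent and symmetric. So w.h.p. every run has one of them below $-w_0$ and another above $w_0$.

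Let $s$ be any pattern that agrees with $s^*$ or $-s^*$ on a run. By (4) and (11), multiplying it by the appropriate $\omega_i$ raises $f^h$ by at least $w_0/2$. These patterns therefore have total thermal probability at most $2e^{-w_0/2}$. Since $w_0\ge L^c$, a union bound over runs completes (d) and the theorem. ∎

In conclusion, independent vacancies and a frustrated exchange produce EA long-range order at positive temperature in the short-range model (2). Its exponents obey the droplet relations exactly, and in $d=4$ they are $y_T=\frac12$, $\zeta=1$ and $y_H=\frac32$. A field breaks up the zero-field stacking but, by Lemma 2, leaves each layer ordered. The theorem therefore does not decide whether isotropic SGs have a de Almeida–Thouless line. In $d=3$ the layers are two-dimensional and the proof of Lemma 1 fails, so the existence of an equilibrium SG phase in $Fe_{0.25}Zn_{0.75}F_2$ remains unproved.

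**References**

[1] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[2] W. L. McMillan, Phys. Rev. B **30**, 476 (1984); A. J. Bray and M. A. Moore, J. Phys. C **17**, L463 (1984); D. S. Fisher and D. A. Huse, Phys. Rev. Lett. **56**, 1601 (1986).

[3] A. J. Bray and M. A. Moore, Phys. Rev. Lett. **58**, 57 (1987).

[4] E. P. Raposo and M. D. Coutinho-Filho, *Ordered Phase and Field-Induced Domains in a Short-Range Ising Spin Glass*, arXiv preprint (September 1995).

[5] P. H. R. Barbosa, E. P. Raposo and M. D. Coutinho-Filho, Phys. Rev. Lett. **91**, 197207 (2003).

[6] S. Boettcher, cond-mat/0310698; Phys. Rev. Lett. **95**, 197205 (2005).

[7] L.-P. Arguin, C. M. Newman and D. L. Stein, arXiv:1803.02308, and references therein.

[8] S. Chatterjee, arXiv:2301.04112.

[9] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984); Y. R. Pei, arXiv:2609.38220.

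[10] Y. R. Pei, arXiv:2609.22301.

[11] O. L. White and D. S. Fisher, *Scenario for Spin Glass Phase with Infinitely Many States*, cond-mat/0412335.

[12] S. Fishman and A. Aharony, J. Phys. C **12**, L729 (1979).

[13] H.-H. Chen and S.-K. Ma, J. Stat. Phys. **29**, 717 (1982).

[14] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013); L. H. Harper, J. Combin. Theory **1**, 385 (1966); N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley).

[15] J. Ding and Z. Zhuang, arXiv:2110.04531; D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[16] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
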